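\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{hyperref, amsmath, amssymb, amsthm, fullpage, mathtools}
\usepackage[noabbrev, capitalize]{cleveref}

\title{Short proofs of bounds on median eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EE}{\operatorname{E}}
\newcommand{\avge}{\varepsilon(G)}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the theorems of Acharya, Jiang, and Zhang on Mohar's conjecture that the median eigenvalues of a graph of maximum degree $d$ lie in $[-\sqrt{d-1}, \sqrt{d-1}]$. They proved the upper bound for all $d \ge 3$, and the lower bound for triangle-free graphs, for $d-1$ a perfect square, and for $d \ge 75$. We obtain each of the last two cases by averaging a single one-variable inequality over the spectrum. This removes a four-variable optimization and $65$ numerical checks from the original argument, and it lowers the threshold from $75$ to $50$.
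\end{abstract}

\section{Introduction} \label{sec:intro}

In the H\"uckel model of a molecule, the highest occupied and the lowest unoccupied orbitals correspond to the middle of the spectrum of a graph. This has led to the question of how far from zero the middle of a spectrum can be. Throughout, $G$ is a simple graph on $n$ vertices with adjacency matrix $A$ and eigenvalues $\lambda_1 \ge \dots \ge \lambda_n$. Its \emph{median eigenvalues} are $\lambda_h$ and $\lambda_\ell$, with
\[
    h = \lfloor (n+1)/2 \rfloor \quadand \ell = \lceil (n+1)/2 \rceil.
\]

The question goes back to Fowler and Pisanski~\cite{FP10}, who considered graphs of maximum degree at most three. Among the connected ones, only the Heawood graph has a median eigenvalue outside $[-1,1]$. This was shown by Mohar~\cite{M16} in the bipartite case, and by Acharya, Jeter, and Jiang~\cite{AJJ25} in general.

For maximum degree $d \ge 3$, Mohar~\cite{M15} conjectured that both median eigenvalues lie in $[-\sqrt{d-1}, \sqrt{d-1}]$, and he proved this for $d = 3$. The incidence graph of a projective plane of order $d-1$ attains both endpoints. Mohar and Tayfeh-Rezaie~\cite{MT15} settled the bipartite case, and Acharya, Jiang, and Zhang~\cite{AJZ26} proved the conjecture for all but $64$ values of $d$. Chen, Wang, and Zhang~\cite{CWZ26} have since adapted the method of \cite{AJZ26} to obtain $\lambda_h \le \sqrt{d-2}$ under a further restriction on the average degree.

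In this paper, we give simpler proofs of the four main theorems of \cite{AJZ26}. The first is the upper bound.

\begin{theorem} \label{thm:upper}
    If $d \ge 3$ is an integer and $G$ has maximum degree at most $d$, then $\lambda_h \le \sqrt{d-1}$.
\end{theorem}

The other three are lower bounds.

\begin{theorem} \label{thm:triangle_free}
    If $d \ge 3$ is an integer and $G$ is triangle-free with maximum degree at most $d$, then $\lambda_\ell \ge -\sqrt{d-1}$.
\end{theorem}

\begin{theorem} \label{thm:square}
    If $d-1$ is a positive perfect square and $G$ has average degree at most $d$, then $\lambda_\ell \ge -\sqrt{d-1}$.
\end{theorem}

\begin{theorem} \label{thm:large}
    If $d \ge 50$ is an integer and $G$ has maximum degree at most $d$, then $\lambda_\ell \ge -\sqrt{d-1}$.
\end{theorem}

\begin{remark}
    In \cite{AJZ26}, \cref{thm:large} is proved for $d \ge 75$.
\end{remark}

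Along the way we recover their bound on the \emph{average energy} $\avge = \frac{1}{n}\sum_i \abs{\lambda_i}$, which for regular graphs is due to van Dam, Haemers, and Koolen~\cite{DHK14}.

\begin{theorem} \label{thm:energy}
    If $d \ge 3$ is an integer and $G$ has maximum degree at most $d$, then
    \[
        \avge \le \sqrt{d-1} + \frac{1}{d+\sqrt{d-1}}.
    \]
\end{theorem}

Our two inputs are those of \cite{AJZ26}: the first four spectral moments, and the fact that a suitable product over the spectrum is a nonzero integer. We reprove both. The simplification lies in how they are combined. In \cite{AJZ26} the product is split into blocks, and the blocks are estimated separately. For large $d$ this leaves an optimization over the energy and three block sizes, which is checked numerically for each $d \in \{75, \dots, 139\}$. We instead bound the logarithm of each factor by a quantity whose average is controlled by the moments, in the manner of Smyth's auxiliary functions~\cite{S84}. No optimization remains. For \cref{thm:upper,thm:triangle_free}, our argument is a shorter form of theirs.

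\Cref{sec:moments} contains the proofs of \cref{thm:upper,thm:triangle_free}, and \cref{sec:square} that of \cref{thm:square}. In \cref{sec:energy} we prove a weighted form of \cref{thm:energy}, from which we derive \cref{thm:large} in \cref{sec:large}. \Cref{sec:remarks} lists the cases left open.

\section{Bounds from four moments} \label{sec:moments}

From now on $a = \sqrt{d-1}$, and $\lambda = \lambda_i$ for a uniformly random index $i$. We write $\EE[Z; H]$ for the expectation of $Z$ times the indicator of an event $H$. Since $h = n - \ell + 1 \ge n/2$, an upper bound $\lambda_h \le a$ follows from $\Pr(\lambda > a) < 1/2$, and a lower bound $\lambda_\ell \ge -a$ follows from $\Pr(\lambda < -a) < 1/2$.

The first lemma is a convenient form of \cite[Lemma 2.1]{AJZ26}, whose fourth-moment estimate originates in \cite{DHK14}.

\begin{lemma} \label{lem:moments}
    If $G$ has average degree at most $d$, then $\EE\lambda = 0$, $\EE\lambda^2 \le d$, and $\EE\lambda^3 \ge 0$, with $\EE\lambda^3 = 0$ when $G$ is triangle-free. If $d \ge 3$ and $G$ has maximum degree at most $d$, then also $\abs{\lambda} \le d$ and
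    \[
        \EE g(\lambda) \le 0, \quad\text{where } g(x) = (x^2 - a^2)(d^2 - x^2).
    \]
\end{lemma}

\begin{proof}
    Let $d_v$ be the degree of a vertex $v$. The traces of $A$, $A^2$, and $A^3$ are $0$, $\sum_v d_v$, and six times the number of triangles, and $\abs{\lambda}$ is at most the largest row sum of $A$. The off-diagonal entries of $A^2$ are non-negative integers with sum $\sum_v d_v(d_v-1)$. As $\tr A^4$ is the sum of the squares of all entries of $A^2$, we get $\tr A^4 \ge \sum_v (2d_v^2 - d_v)$. Hence
    \[
        n \EE g(\lambda) = -\tr A^4 + (d^2+d-1)\tr A^2 - d^2(d-1)n \le -\sum_v (d - d_v)(d^2 - d - 2d_v) \le 0,
    \]
    because $d_v \le d$ and $d^2 - d \ge 2d$.
\end{proof}

\begin{proof}[Proof of \cref{thm:upper,thm:triangle_free}]
    Suppose that the event $H = \{\lambda > a\}$ has probability at least $1/2$. Put $m = ad(a+d)$ and
    \[
        p(x) = (x-a)(d-x)(x+a+d) = -x^3 + (a^2+ad+d^2)x - m.
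    \]
    By \cref{lem:moments}, $\EE p(-\lambda) \ge -m$. On $H$ we have $p(\lambda) \ge 0$, and so $p(-\lambda) = -2m - p(\lambda) \le -2m$. Therefore $\EE[p(-\lambda); H^c] \ge 0$.

    On $[-a,d]$ we have $g = \rho p$, where
    \[
        \rho(x) = (x+a) \cdot \frac{x+d}{x+a+d}
    \]
    is non-negative and increasing. Since $p \le 0$ on $[-a,a]$ and $p \ge 0$ on $[a,d]$, it follows that $g \ge \rho(a)p$ on $[-a,d]$. As $g$ is even and $-\lambda \in [-a,d]$ on $H^c$, we get $\EE[g(\lambda); H^c] \ge 0$, and so $\EE[g(\lambda); H] \le 0$ by \cref{lem:moments}. But $g > 0$ on $(a,d)$ and $g(d) = 0$. Thus $\lambda = d$ on $H$, and $\EE\lambda^2 \ge d^2/2 > d$, a contradiction.

    If $G$ is triangle-free, then $-\lambda$ also satisfies the conclusions of \cref{lem:moments}, and the same argument gives $\Pr(\lambda < -a) < 1/2$.
\end{proof}

\begin{remark}
    The combination $g(x) - \rho(a)p(-x)$ is the ``magic polynomial'' of \cite{AJZ26}. Treating the odd and even moments in turn spares us from finding it, expanding it, or determining its shape.
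\end{remark}

\section{\texorpdfstring{Lower bound when $d-1$ is a square}{Lower bound when d-1 is a square}} \label{sec:square}

Define $L(x) = \ln\abs{x}$ for $x \ne 0$, and $L(0) = 0$. Integrality enters only through the next lemma, which we apply to the same two polynomials as \cite{AJZ26}.

\begin{lemma} \label{lem:integrality}
    For every graph and every $q \in \mathbb{Z}[x]$, we have $\EE L(q(\lambda)) \ge 0$.
\end{lemma}

\begin{proof}
    The product of the nonzero eigenvalues of the integer matrix $q(A)$ is, up to sign, the lowest nonzero coefficient of its characteristic polynomial. So it has absolute value at least $1$.
\end{proof}

\begin{proof}[Proof of \cref{thm:square}]
    Here $a$ is a positive integer. Put $b = \sqrt{d}$ and
    \[
        \phi(x) = \tfrac12 (x-a)^2 - L(x+a).
    \]
    \Cref{lem:moments,lem:integrality} give $\EE\phi(\lambda) \le (d+a^2)/2$.

    For $x \ne -a$ we have $\phi'(x) = (x^2-d)/(x+a)$. So $\phi$ is minimized on $(-\infty,-a)$ only at $-b$, and on $(-a,\infty)$ only at $b$. Since $(b-a)(b+a) = 1$,
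    \[
        \phi(-b) = \tfrac12(b+a)^2 + \ln(b+a) \quadand \phi(b) = \tfrac12(b-a)^2 - \ln(b+a).
    \]
    These two values sum to $d + a^2$, and $\phi(b)$ is less than both $\phi(-b)$ and $\phi(-a) = 2a^2$. If $\Pr(\lambda < -a) \ge 1/2$, it follows that $\EE\phi(\lambda) \ge (d+a^2)/2$. Equality must then hold, which forces every eigenvalue to be $\pm b$. Thus $A^2 = dI$, so $G$ is $d$-regular and has the eigenvalue $d > b$, a contradiction.
\end{proof}

\section{Weighted bound on average energy} \label{sec:energy}

For a maximum degree of at most $d$, the two even-moment inequalities of \cref{lem:moments} can be mixed in any proportion. The case $\beta = 2a/(d+a)$ below is \cite[Lemma 4.1]{AJZ26}.

\begin{lemma} \label{lem:weighted}
    Suppose that $d \ge 3$ and $G$ has maximum degree at most $d$. For $\beta \in [0,1]$, put
    \[
        u = \abs{\lambda} - a \quadand w(x) = 1 - \frac{(1-\beta)(x+2a)^2}{d^2-a^2}.
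    \]
    Then $2a\EE u + \EE[u^2w(u)] \le \beta$.
\end{lemma}

\begin{proof}
    Let $y = \lambda^2 - a^2 = u(u+2a)$ and $N = d^2 - a^2$. By \cref{lem:moments}, $\EE y \le 1$ and $\EE[y(N-y)] \le 0$. Now take expectations in the identity
    \[
        2au + u^2w(u) = y - \frac{1-\beta}{N}\,y^2 = \beta y + \frac{1-\beta}{N}\,y(N-y). \qedhere
    \]
\end{proof}

\begin{proof}[Proof of \cref{thm:energy}]
    Take $\beta = 2a/(d+a)$. Then $w(u) = 1 - (\abs{\lambda}+a)^2/(d+a)^2 \ge 0$, and so $\avge - a = \EE u \le 1/(d+a)$.
\end{proof}

\section{\texorpdfstring{Lower bound when $d$ is at least $50$}{Lower bound when d is at least 50}} \label{sec:large}

The weight $w$ just used vanishes when $\abs{\lambda} = d$. With a slightly larger $\beta$ it stays positive, and the large eigenvalues no longer have to be counted separately.

\begin{proof}[Proof of \cref{thm:large}]
    Here $a \ge 7$. Let $u$ and $w$ be as in \cref{lem:weighted} with $\beta = 2/(a+1)$. On the interval $[-a, d-a]$, where $u$ takes its values, $w$ is concave and decreasing. It is also positive, because
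    \[
        w(d-a) = 1 - \frac{(a-1)(d+a)}{(a+1)(d-a)} = \frac{\beta}{d-a}.
    \]
    In particular $(1-\beta)/(d^2-a^2) < 1/(d+a)^2$. Since $d + a > a(a+1)$, this gives $w(2) > 1 - 4/a^2 > 11/12$.

    Suppose that the event $J = \{\lambda < -a\}$ has probability at least $1/2$. As in \cite{LLSG13}, we use $\EE\lambda = 0$ to write
    \[
        a + \EE u = \EE\abs{\lambda} = 2\EE[\abs{\lambda}; \lambda < 0] \ge 2\EE[a+u; J] \ge a + 2\EE[u; J].
    \]
    \Cref{lem:weighted} now yields $4a\EE[u;J] + \EE[u^2w(u)] \le \beta$. Define
    \[
        s = \tfrac32 a(a+1), \qquad t = \tfrac{11}{16}(a+1), \qquad
        V = \begin{cases} su & \text{on } J, \\ \frac38(a+1)u^2w(u) & \text{on } J^c. \end{cases}
    \]
    Multiplying the last inequality by $\frac38(a+1)$ and using $w > 0$, we get $\EE V \le 3/4$. Note also that $1 \le t \le a \le s$.

    We claim that every eigenvalue satisfies
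    \begin{equation} \label{eq:pointwise}
        L(\lambda^2 - a^2) \le \ln(\abs{\lambda}+a) + V -
        \begin{cases} 1 + \ln s & \text{on } J, \\ \frac12(1 + \ln t) & \text{on } J^c. \end{cases}
    \end{equation}
    If $u = 0$, this says that $et \le 4a^2$, which is true. Otherwise the left side equals $\ln(\abs{\lambda}+a) + \ln\abs{u}$, and we need
    \[
        \ln(su) \le V - 1 \text{ on } J \quadand \ln(tu^2) \le 2V - 1 \text{ on } J^c.
    \]
    The first inequality is an instance of $\ln x \le x-1$. The second follows in the same way when $u \le 2$, since then $w(u) > 11/12$ and $tu^2 \le 2V$. Finally, let $u > 2$. The function $x^2w(x)$ is log-concave on $[2, d-a]$, and its values $4w(2)$ and $\beta(d-a)$ at the endpoints both exceed $3$. Thus $u^2w(u) > 3$, and as $u \le a^2$,
    \[
        \ln(tu^2) \le 5\ln a < 2a < \tfrac94(a+1) - 1 < 2V - 1.
    \]
    This proves the claim.

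    We average \eqref{eq:pointwise}, using \cref{lem:integrality} on the left and the concavity of the logarithm on the right. The larger of the two constants is subtracted with probability at least $1/2$, so
    \[
        0 \le \ln(a + \avge) + \tfrac34 - \tfrac12(1 + \ln s) - \tfrac14(1 + \ln t),
    \]
    that is, $s^2t \le (a+\avge)^4$. By \cref{thm:energy}, $a + \avge \le 2a + 1/57 < 2.003a$. Since $(a+1)^3/a^2$ is increasing for $a \ge 2$, however,
    \[
        \frac{s^2t}{a^4} = \frac{99}{64} \cdot \frac{(a+1)^3}{a^2} \ge \frac{99}{64} \cdot \frac{512}{49} > 16.1 > 2.003^4,
    \]
    a contradiction.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

Together with Mohar's result for $d = 3$, the theorems above reduce his conjecture to the lower bound for the $41$ values
\[
    d \in \{4, \dots, 49\} \setminus \{5, 10, 17, 26, 37\},
\]
which we do not settle. For these values, \cite[Corollary 1.6]{AJZ26} gives $\lambda_\ell \ge -\sqrt{d-1} - 1/(d+\sqrt{d-1})$.

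The proof of \cref{thm:square} does not use the third moment, so it applies equally to $-\lambda$. When $d-1$ is a positive perfect square, both median eigenvalues of a graph of average degree at most $d$ therefore lie in $[-\sqrt{d-1}, \sqrt{d-1}]$. The same is conjectured for every real $d \ge 2$ in \cite[Conjecture 6.4]{AJZ26}.

\begin{thebibliography}{10}

\bibitem{AJJ25}
H.~Acharya, B.~Jeter, and Z.~Jiang.
Median eigenvalues of subcubic graphs.
Preprint, 2025.

\bibitem{AJZ26}
H.~Acharya, Z.~Jiang, and S.~Zhang.
Bounds on median eigenvalues of graphs of bounded degree.
arXiv:2603.27434, 2026.

\bibitem{CWZ26}
Z.~Chen, Y.~Wang, and X.-D.~Zhang.
Sharp upper bounds for the median eigenvalues of graphs.
arXiv:2608.09353, 2026.

\bibitem{DHK14}
E.~R. van Dam, W.~H. Haemers, and J.~H. Koolen.
Regular graphs with maximal energy per vertex.
\emph{J. Combin. Theory Ser. B}, 107:123--131, 2014.

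\bibitem{FP10}
P.~W. Fowler and T.~Pisanski.
HOMO-LUMO maps for chemical graphs.
\emph{MATCH Commun. Math. Comput. Chem.}, 64:373--390, 2010.

\bibitem{LLSG13}
X.~Li, Y.~Li, Y.~Shi, and I.~Gutman.
Note on the HOMO-LUMO index of graphs.
\emph{MATCH Commun. Math. Comput. Chem.}, 70:85--96, 2013.

\bibitem{M15}
B.~Mohar.
Median eigenvalues and the HOMO-LUMO index of graphs.
\emph{J. Combin. Theory Ser. B}, 112:78--92, 2015.

\bibitem{M16}
B.~Mohar.
Median eigenvalues of bipartite subcubic graphs.
\emph{Combin. Probab. Comput.}, 25:768--790, 2016.

\bibitem{MT15}
B.~Mohar and B.~Tayfeh-Rezaie.
Median eigenvalues of bipartite graphs.
\emph{J. Algebraic Combin.}, 41:899--909, 2015.

\bibitem{S84}
C.~J. Smyth.
The mean values of totally real algebraic integers.
\emph{Math. Comp.}, 42:663--681, 1984.

\end{thebibliography}

\end{document}
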